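# Invariant differential operators on unit sphere bundles over two-point homogeneous spaces: a uniform derivation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a non-flat two-point homogeneous Riemannian space and $M_{\mathbb S}$ its unit sphere bundle. Shchepetilov found generators and relations for the algebra of invariant differential operators on $M_{\mathbb S}$ by a separate calculation for each family of spaces. We derive the relations for all families from three short identities in the enveloping algebra. We also prove that the list of generators is complete for the Cayley planes.

Keywords: two-point homogeneous spaces, invariant differential operators, Clifford systems.

Mathematics Subject Classification: 16S32, 43A85, 22F30, 15A66.

## 1. Introduction

The Hamiltonian of a quantum system commutes with the symmetry group of the system, so it is useful to know all differential operators with this property. On a rank one symmetric space $M$ they are the polynomials in the Laplacian. The identity component of the isometry group is also transitive on the unit sphere bundle $M_{\mathbb S}$, but the algebra $\operatorname{Diff}(M_{\mathbb S})$ of invariant operators there is noncommutative. Its elements enter the two-body Hamiltonian on $M$ [8].

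Reimann [6] studied this algebra for the real hyperbolic space. Shchepetilov [9] gave generators and relations for every non-flat two-point homogeneous space; see also his book [10]. His derivation, the only one we know, treats the four division algebras separately. The quaternionic case has 55 commutators. The octonionic case has 45, computed by means of the exceptional Jordan algebra, triality and the octonion multiplication table. These calculations are long, and [9] prints only samples of them.

Here we use the stabilizer of a *projective line* in place of the stabilizer of a point. It contains a rotation algebra $\mathfrak{so}(d+1)$, $d=1,2,4,8$, under which the essential quadratic operators form one scalar and one vector. One trace calculation gives the commutator of two components of this vector for every $d$. Two further short calculations and the Jacobi identity then give all the relations. No structure constants are needed.

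We obtain the full description of [9]. As there, one quaternionic relation, of order eight, is specified through its leading part. We also prove the completeness of the octonionic generators, which [9] presents as probable, and we correct the case of the real projective plane.

Several tools are borrowed. The identities (1), and the use of rotations and the Jacobi identity to deduce one commutator from another, occur in [9]. Clifford systems are taken from [3]. The invariant theory of $\operatorname{Spin}(7)$ is treated in [7] and [5], but we prove directly the case that we need. To our recollection, central elements of order four are listed in [10], and we claim no novelty for them.

Section 2 recalls the passage from symbols to operators, and section 3 describes the model. The theorem is stated in section 4. Generators are found in section 5, relations in section 6, and the noncompact spaces are treated in section 7. Appendix A translates the result into the notation of [9]. Appendix B proves the supplementary theorem of [9] on Killing fields.

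## 2. Differential operators on a homogeneous space

Let $K_0$ be a compact subgroup of a connected Lie group $G$, and let $\mathfrak g=\mathfrak k_0\oplus\tilde{\mathfrak p}$ be a $K_0$-invariant decomposition. Operators have complex coefficients. By [4, Ch. II, §4],
$$\operatorname{Diff}(G/K_0)\cong U(\mathfrak g)^{K_0}/(U(\mathfrak g)\mathfrak k_0)^{K_0},$$
and principal symbols identify the associated graded algebra with $S(\tilde{\mathfrak p})^{K_0}$. We write $\equiv$ for congruence modulo $U(\mathfrak g)\mathfrak k_0$.

**Lemma 1.** *Operators whose symbols generate $S(\tilde{\mathfrak p})^{K_0}$ generate $\operatorname{Diff}(G/K_0)$. Weight each generator by its order. Then the following relations are defining:*

*(I) for each pair of generators, an expression for their commutator whose weight is less than the sum of their weights;*

*(II) for each member of a homogeneous generating set of relations among the symbols, a relation with that leading part.*

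*Proof.* Generation, and the existence of such relations, follow by induction on the order. Let $\mathcal A$ be the algebra defined by (I) and (II), filtered by weight. There are surjections $S(\tilde{\mathfrak p})^{K_0}\to\operatorname{gr}\mathcal A\to\operatorname{gr}\operatorname{Diff}(G/K_0)$ whose composition is bijective. Hence $\mathcal A\to\operatorname{Diff}(G/K_0)$ is bijective. ∎

Put $x\circ y=\frac12(xy+yx)$. In every associative algebra
$$[z,x\circ y]=[z,x]\circ y+x\circ[z,y],\qquad (x\circ y)\circ z-x\circ(y\circ z)=\tfrac14[y,[x,z]].\tag{1}$$

## 3. The model for the spaces $\mathbf P^n(\mathbb F)$

Let $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ or $\mathbb Ca$, and let $n\ge2$, with $n=2$ for $\mathbb Ca$. The non-flat two-point homogeneous spaces are $\mathbf S^n$, $\mathbf P^n(\mathbb F)$ and $\mathbf H^n(\mathbb F)$ [12]. Until section 7 the space $M$ is compact, and spheres belong to the case $\mathbb F=\mathbb R$. Put
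$$d=\dim_{\mathbb R}\mathbb F,\qquad m=d-1,\qquad r=d(n-1).$$
The indices $a,b,c,k,l$ run over $1,\dots,d+1$, the indices $i,j$ over $3,\dots,d+1$, and $\mu,\nu,\rho$ over $1,2$.

Let $\mathfrak s$ be the Euclidean space of pairs $(\xi,\eta)$ of rows from $\mathbb F^{n-1}$, so that $\dim\mathfrak s=2r$. Choose an orthonormal basis $u_i$ of $\operatorname{Im}\mathbb F$ and set
$$P_1(\xi,\eta)=(\xi,-\eta),\qquad P_2(\xi,\eta)=(-\eta,-\xi),\qquad P_i(\xi,\eta)=(u_i\eta,-u_i\xi).$$
For imaginary $u$, multiplication by $u$ is skew and $u(u\xi)=-|u|^2\xi$. So the $P_a$ are anticommuting symmetric involutions, that is, a *Clifford system*. For $\mathbb H$ we use the basis $\mathbf i,\mathbf j,\mathbf k$, and then $P_1P_2P_3P_4=P_5$.

The isometry algebra has a symmetric decomposition
$$\mathfrak g=\mathfrak h\oplus\mathfrak s,\qquad [\mathfrak s,\mathfrak s]\subset\mathfrak h=\mathfrak{so}(d+1)\oplus\mathfrak c .$$
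Write $\hat X=\operatorname{ad}X|_{\mathfrak s}$ for $X\in\mathfrak h$. The standard generators $L_{ab}=-L_{ba}$ of $\mathfrak{so}(d+1)$ act by $\hat L_{ab}=\frac12P_aP_b$ for $a\ne b$, and $\mathfrak c$ commutes with all $P_a$.

For $\mathfrak{so}(n+1),\mathfrak{su}(n+1),\mathfrak{sp}(n+1)$ this is the splitting of matrices into blocks of sizes $2$ and $n-1$. The $P_a$ are a basis of the traceless Hermitian $2\times2$ matrices, and $\mathfrak c=\mathfrak{so}(n-1),\mathfrak u(n-1),\mathfrak{sp}(n-1)$ respectively. For the Cayley plane it is the standard decomposition of $\mathfrak f_4$ into $\mathfrak{so}(9)$ and its spin module, with $\mathfrak c=0$ [1], [2, §4.2].

In each case $\mathfrak h$ preserves a projective line $\mathbf P^1(\mathbb F)\cong\mathbf S^d$ (a great circle if $M=\mathbf S^n$). On it $\mathfrak{so}(d+1)$ acts by rotations and $\mathfrak c$ acts trivially. Hence
$$\mathfrak k_0=\operatorname{span}\{L_{ij}\}\oplus\mathfrak c$$
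fixes a unit vector tangent to the line. Its codimension is $2d-1+2r=\dim M_{\mathbb S}$, so it is the Lie algebra of the stabilizer $K_0$ of this vector.

For $d\ge2$ the group $K_0$ is connected, because $M_{\mathbb S}$ is simply connected. For $\mathbf S^n$ it is $\operatorname{SO}(n-1)$. For $\mathbf P^n(\mathbb R)$ one must adjoin $\operatorname{diag}(-1,-1,1,\dots,1)$, which acts as $1$ on $\mathfrak h$ and as $-1$ on $\mathfrak s$.

Scale the Killing form so that the $L_{ab}$, $a<b$, are orthonormal, and identify $\mathfrak s$ with the space of pairs isometrically. Sums over $X$ or $Y$ run over these $L_{ab}$ together with an orthonormal basis of $\mathfrak c$. Evaluation at $L_{12}$ shows that $-\operatorname{tr}(\operatorname{ad}t)^2=(r/2+2m)|t|^2$ for all $t\in\mathfrak g$. For $t\in\mathfrak s$ the left side equals $2\sum_X|\hat Xt|^2$, since $\operatorname{ad}t$ is skew and interchanges $\mathfrak h$ and $\mathfrak s$. This and the invariance of the scalar product give
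$$\sum_X\hat X^2=-\omega,\quad \omega=\frac r4+m,\qquad [s,t]=\sum_X\langle\hat Xs,t\rangle X\quad(s,t\in\mathfrak s).\tag{2}$$

Let $s_\alpha$ be an orthonormal basis of $\mathfrak s$. For $A\in\operatorname{End}\mathfrak s$ define
$$V(A)=\frac12\sum_\alpha As_\alpha\circ s_\alpha\in U(\mathfrak g).$$
Then $V(A)=V(A^T)$ and $[X,V(A)]=V([\hat X,A])$. The definition and (2) give
$$\sum_\alpha As_\alpha\circ A's_\alpha=2V(AA'^T),\qquad \sum_\alpha[As_\alpha,A's_\alpha]=\sum_Y\operatorname{tr}(AA'^T\hat Y)\,Y.\tag{3}$$
For $a\ne b$ we also have
$$\sum_Y\operatorname{tr}(P_aP_b\hat Y)\,Y=-rL_{ab}.\tag{4}$$
Indeed, if $Y\ne\pm L_{ab}$, then conjugation by $P_a$ or by $P_b$ reverses the sign of $P_aP_b\hat Y$.

## 4. The algebras $\operatorname{Diff}(M_{\mathbb S})$

Put $Q=V(1)$ and $V_a=V(P_a)$. Put $W_{abkl}=V(P_aP_bP_kP_l)$ for distinct indices, and $W_{abkl}=0$ otherwise. These elements commute with $\mathfrak c$. Under $\mathfrak{so}(d+1)$ they form a scalar, a vector and an alternating tensor. Set
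$$\kappa=\frac{r(r+2d-4)}{16},\qquad \tau=\frac{m(m-2)}4,\qquad q=Q-\kappa .$$
Besides $Q,V_1,V_2$, the following elements are $K_0$-invariant:
$$J=L_{12},\qquad T_{\mu\nu}=\sum_iL_{\mu i}\circ L_{\nu i}-\tau\delta_{\mu\nu},\qquad B_\mu=\sum_iL_{\mu i}\circ V_i,$$
$$N=\sum_iV_i^2,\qquad W=\sum_{i,j}W_{12ij}L_{1i}L_{2j}.$$
Let $\Omega=\sum_{a<b}L_{ab}^2\equiv J^2+T_{11}+T_{22}+2\tau$. The Casimir element of $\mathfrak g$ gives the central operator $C=\Omega+2Q$. We use the abbreviations
$$Z=N+W-\tau q,\qquad \Theta=T_{11}\circ T_{22}-T_{12}^2+T_{11}+T_{22},$$
$$\Delta=Q^2+\left(\tfrac d2-2\kappa\right)Q-V_1^2-V_2^2-N,\qquad \Gamma=2W+\Theta+(m-2\tau)Q .$$

**Theorem 1.** *The algebra $\operatorname{Diff}(M_{\mathbb S})$ has the following generators and defining relations.*

**(a)** *Let $d\le2$ and $M\neq\mathbf S^2$. The generators are $L_{ab},Q,V_a$. The relations are those of $\mathfrak{so}(d+1)$ together with*
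$$[L_{ab},Q]=0,\qquad [L_{ab},V_c]=\delta_{bc}V_a-\delta_{ac}V_b,\qquad [Q,V_a]=\sum_bL_{ab}\circ V_b,\tag{5}$$
$$[V_a,V_b]=-qL_{ab}.\tag{6}$$
*If $n=2$, there is the further relation*
$$\Delta=\frac{d(4-d)}{16}\,C.\tag{7}$$
*If $d=1$ and $n=3$, there is a further generator $\Pi$. It is central and satisfies*
$$Q^2-V_1^2-V_2^2-\Pi^2=\tfrac14J^2.\tag{8}$$
*For $M=\mathbf S^2$ the algebra is $U(\mathfrak{so}(3))$.*

**(b)** *Let $M=\mathbf P^n(\mathbb H)$. The eleven generators are $J,Q,V_\mu,T_{\mu\nu},B_\mu,N,W$. The commutators of the first nine are*
$$\begin{gathered}[J,Q]=0,\quad [J,V_1]=-V_2,\quad [J,V_2]=V_1,\quad [J,B_1]=-B_2,\quad [J,B_2]=B_1,\\ [J,T_{11}]=-2T_{12},\quad [J,T_{22}]=2T_{12},\quad [J,T_{12}]=T_{11}-T_{22},\end{gathered}\tag{9}$$
$$[Q,T_{\mu\nu}]=0,\quad [Q,V_\mu]=B_\mu+\sum_\nu L_{\mu\nu}\circ V_\nu,\quad [V_\rho,T_{\mu\nu}]=\delta_{\mu\rho}B_\nu+\delta_{\nu\rho}B_\mu,\tag{10}$$
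$$[T_{11},T_{12}]=-2J\circ T_{11},\quad [T_{22},T_{12}]=2J\circ T_{22},\quad [T_{11},T_{22}]=-4J\circ T_{12},\tag{11}$$
$$[T_{\mu\nu},B_\rho]=V_\mu\circ T_{\nu\rho}+V_\nu\circ T_{\mu\rho}-L_{\mu\rho}\circ B_\nu-L_{\nu\rho}\circ B_\mu,\tag{12}$$
$$[Q,B_\mu]=-\sum_\nu T_{\mu\nu}\circ V_\nu,\tag{13}$$
$$[V_1,V_2]=-qJ,\qquad [V_\mu,B_\nu]=\delta_{\mu\nu}Z-qT_{\mu\nu},\tag{14}$$
$$[B_1,B_2]=V_1\circ B_2-V_2\circ B_1-J\circ Z.\tag{15}$$
*The remaining commutators say that $\Delta$ and $\Gamma$ are central. Explicitly, for every generator $x$,*
$$\begin{aligned}[x,N]&=\left(2q+\tfrac d2\right)\circ[x,Q]-2V_1\circ[x,V_1]-2V_2\circ[x,V_2],\\ 2[x,W]&=2T_{12}\circ[x,T_{12}]-(T_{11}+1)\circ[x,T_{22}]-(T_{22}+1)\circ[x,T_{11}]-(m-2\tau)[x,Q].\end{aligned}\tag{16}$$
*There is one relation of order eight, in which the factors of the determinant may be ordered in any fixed way:*
$$W^2=\det\begin{pmatrix}T_{11}&T_{12}&B_1\\T_{12}&T_{22}&B_2\\B_1&B_2&N\end{pmatrix}+(\text{terms of weight}\le7).\tag{17}$$
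*If $n=2$, there is also the relation (7), which reads $\Delta=0$.*

**(c)** *Let $M=\mathbf P^2(\mathbb Ca)$. The ten generators are those of (b) other than $N$. The relations are (9)–(15) and the second line of (16). Here $N$ stands for $Q^2-V_1^2-V_2^2+2\Omega-12Q$, its value according to (7).*

**(d)** *The algebra for $\mathbf H^n(\mathbb R)$ is isomorphic to that for $\mathbf S^n$. For $d\ge2$ the algebra for $\mathbf H^n(\mathbb F)$ is isomorphic to that for $\mathbf P^n(\mathbb F)$.*

By Lemma 1, parts (a)–(c) require two things. We must show that the symbols of the listed operators generate the invariants, subject only to the leading parts of (7), (8) and (17) where these are listed. We must then verify the displayed identities.

## 5. Generators of the algebras $\operatorname{Diff}(M_{\mathbb S})$

In this section letters denote symbols. These are polynomials in $J$, in the vectors $x=(L_{1i})$ and $y=(L_{2i})$ of $\mathbb R^m$, and in $s=(\xi,\eta)\in\mathfrak s$. The symbol of $V(A)$ is $\frac12\langle As,s\rangle$. Thus
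$$Q+V_1=|\xi|^2,\qquad Q-V_1=|\eta|^2,\qquad V_2=-\langle\xi,\eta\rangle,\qquad V_i=\langle\xi,u_i\eta\rangle$$
are the real coordinates of the Hermitian Gram matrix of $\xi,\eta$. If $n=2$, the $d$ vectors $\eta,u_i\eta$ in $\mathbb F$ are orthogonal and have length $|\eta|$. This gives the Hopf identity
$$Q^2=\sum_aV_a^2.\tag{18}$$

We use two classical facts [11].

* **(A)** The invariants of two vectors under $\operatorname O(k)$, $\operatorname U(k)$ or $\operatorname{Sp}(k)$ are generated by the real coordinates of their Gram matrix. These are algebraically independent for $k\ge2$. For $k=1$ the only relation is (18). For $k\geq3$ the group $\operatorname{SO}(k)$ has the same invariants of two vectors as $\operatorname O(k)$.
* **(B)** The invariants of $k$ vectors under $\operatorname{SO}(k)$ are generated by their scalar products and their determinant. The only relation equates the square of the determinant with the Gram determinant.

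### 5.1. The classical spaces

For $d\le2$ the group $K_0$ fixes $J,x,y$, and (A) applies, with two exceptions. For $\mathbf S^2$ the group is trivial. For $d=1$, $n=3$, statement (B) adds the generator $\Pi=\det(\xi,\eta)$ and the leading part of (8). For $\mathbf P^2(\mathbb R)$ the group acts as $\operatorname O(1)$, so this case falls under (A). For $\mathbf P^n(\mathbb R)$ with $n\ge3$ the extra element of $K_0$ changes nothing, because all the generators are even in $s$.

For $d=4$, apply (A) to $\operatorname{Sp}(n-1)$. What remains of $K_0$ fixes $J,Q,V_1,V_2$ and acts as $\operatorname{SO}(3)$ on $x$, $y$ and $v=(V_3,V_4,V_5)$. The scalar products of these vectors are $T_{\mu\nu},B_\mu,N$. Their determinant is $W$, since $P_1P_2P_3P_4=P_5$. So (B) gives the generators in (b) and the relation (17). For $n=2$ we must also divide by the invariant relation (18), and by averaging this commutes with taking invariants.

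### 5.2. The Cayley plane

**Proposition 1.** *The $\operatorname{Spin}(7)$-invariant polynomials in $x,y,s$ are freely generated by the nine polynomials $T_{11},T_{12},T_{22},Q,V_1,V_2,B_1,B_2,W$.*

*Proof.* Let $e_3,\dots,e_9$ be the basis of $\mathbb R^7$, and restrict $x,y$ to the plane $E=\operatorname{span}(e_3,e_4)$. The group $\operatorname{Spin}(5)=\operatorname{Sp}(2)$ fixing $E$ acts on $\mathfrak s$ by Clifford multiplication, hence as on $\mathbb H^2\oplus\mathbb H^2$. By (A), its invariants on $\mathfrak s$ are freely generated by six quadratic forms. We may take these to be $Q,V_1,\dots,V_4,W_{1234}$, which are invariant and linearly independent. For $x,y\in E$ we have
$$B_1=x_3V_3+x_4V_4,\qquad B_2=y_3V_3+y_4V_4,\qquad W=(x_3y_4-x_4y_3)W_{1234},$$
and $p:=T_{11}T_{22}-T_{12}^2=(x_3y_4-x_4y_3)^2$.

Let $f$ be an invariant. Solve these equations for $V_3,V_4,W_{1234}$. For some $\ell$, the restriction of $p^\ell f$ becomes a polynomial in $Q,V_1,V_2,B_1,B_2,W$ whose coefficients are uniquely determined polynomials in $x,y\in E$. Every element of $\operatorname O(E)$ is induced by $\operatorname{Spin}(7)$. So the coefficients are $\operatorname O(E)$-invariant, and hence are polynomials in the $T_{\mu\nu}$. Any pair $x,y$ can be moved into $E$. Therefore $p^\ell f$ equals a polynomial $F$ in the nine invariants everywhere. The uniqueness of the coefficients also shows that the nine are algebraically independent.

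It remains to cancel $p^\ell$. Complexify, and take $x=e_3$, $y=e_4+\sqrt{-1}\,e_5$, so that $T=\operatorname{diag}(1,0)$. Put $P_y=P_4+\sqrt{-1}\,P_5$. The gradients of $Q,V_1,V_2,B_1,B_2,W$ with respect to $s$ are
$$s,\quad P_1s,\quad P_2s,\quad P_3s,\quad P_ys,\quad P_1P_2P_3P_ys .$$
The symmetric involutions $P_4$ and $P_1P_2P_3P_6$ commute. So there is a real unit vector $s$ with $P_4s=s$ and $P_1P_2P_3s=\pm P_6s$. The vectors $P_as$ are orthonormal, and the first five gradients span the same space as $P_1s,\dots,P_5s$. The scalar product of the sixth with $P_6s$ has real part $\pm1$. Thus the six gradients are independent, and the values of the six functions are Zariski dense in $\mathbb C^6$.

The group $\operatorname{GL}_2(\mathbb C)$, acting on the pair $(x,y)$, transforms the nine invariants linearly and is transitive on the matrices $T$ of rank one. Hence the values of the nine invariants on $\{p=0\}$ are dense in the irreducible hypersurface $\{p=0\}\subset\mathbb C^9$. If $\ell>0$, then $F$ vanishes on this hypersurface, so $p$ divides $F$. Repeating the argument, we reach $\ell=0$. ∎

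## 6. Relations in the algebras $\operatorname{Diff}(M_{\mathbb S})$

Letters again denote operators. The relations (5) hold in $U(\mathfrak g)$ for every $d$. The first two express covariance. For the third, note that $2Q$ is the difference of the Casimir elements of $\mathfrak g$ and $\mathfrak h$, so $[Q,V_a]=-\frac12[\Omega,V_a]$.

### 6.1. Three identities

**Lemma 2.** *For every $d$, modulo $U(\mathfrak g)\mathfrak c$,*
$$[V_a,V_b]=-qL_{ab}-\sum_{k<l}W_{abkl}L_{kl}.\tag{19}$$

*Proof.* Let $a\neq b$. By (2), $[V_a,t]=-\sum_XP_a\hat Xt\circ X$ for $t\in\mathfrak s$. Then (1) and (3) give
$$\begin{aligned}[V_a,V_b]&=-\sum_{X,\alpha}P_bs_\alpha\circ(P_a\hat Xs_\alpha\circ X)\\&=-2\sum_XV(P_a\hat XP_b)\circ X+\frac14\sum_{X,Y}\operatorname{tr}(P_a\hat XP_b\hat X\hat Y)\,Y.\end{aligned}$$
The first sum has four kinds of terms.

* An element $X\in\mathfrak c$ commutes with its coefficient, so its term lies in $U(\mathfrak g)\mathfrak c$.
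* The element $X=\pm L_{ab}$ contributes $-QL_{ab}$.
* If $X=L_{kl}$ has exactly one index in $\{a,b\}$, then $P_a\hat XP_b$ is skew and the term is zero.
* Every other $L_{kl}$ contributes $-W_{abkl}L_{kl}$.

Since $P_b$ is a component of a vector, $\sum_X[\hat X,[\hat X,P_b]]=-dP_b$. With (2) this gives $\sum_X\hat XP_b\hat X=(d/2-\omega)P_b$. By (4), the trace term equals $\frac r4(\omega-d/2)L_{ab}=\kappa L_{ab}$. ∎

The congruence (19) may be multiplied on either side by any $L_{kl}$ or $V_k$, because these commute with $\mathfrak c$.

If $d=1$ and $n=3$, identify $\mathbb R^2$ with $\mathbb C$. Adjoin the involution $P_3$ of the complex model, and put $\Pi=V_3=V(P_3)$; its symbol is the determinant up to sign. In this case, as for $n=2$, we have a Clifford system $P_1,\dots,P_{r+1}$ that commutes with $\mathfrak c$ and whose symbols satisfy (18).

**Lemma 3.** *If $n=2$, or if $d=1$ and $n=3$, then*
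$$Q^2-\sum_{a=1}^{r+1}V_a^2\equiv\frac{r(4-r)}{16}\,\Omega+\frac13\Big(r\omega-\frac{d(d+1)}2\Big)Q .$$

*Proof.* Put $R_{\alpha\beta\gamma\varepsilon}=\delta_{\alpha\beta}\delta_{\gamma\varepsilon}-\sum_{a=1}^{r+1}(P_a)_{\alpha\beta}(P_a)_{\gamma\varepsilon}$. Four times the left side is $H=\sum R_{\alpha\beta\gamma\varepsilon}s_\alpha s_\beta s_\gamma s_\varepsilon$. By (18) the symmetrization of $R$ is zero, so
$$\sum R_{\alpha\beta\gamma\varepsilon}\,s_\alpha(s_\beta s_\gamma s_\varepsilon+s_\gamma s_\beta s_\varepsilon+s_\gamma s_\varepsilon s_\beta)=0.$$
Subtracting this from $3H$ and using the symmetry in $\gamma,\varepsilon$, we get
$$3H=\sum R_{\alpha\beta\gamma\varepsilon}\,s_\alpha\big(2[s_\beta,s_\gamma]s_\varepsilon+s_\varepsilon[s_\beta,s_\gamma]\big).$$
We have $\hat X-\sum_{a=1}^{r+1}P_a\hat XP_a=\lambda_X\hat X$, where $\lambda_X=-r$ on $\mathfrak c$ and $\lambda_X=4-r$ on $\mathfrak{so}(d+1)$. So (2) gives
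$$3H=-\sum_{X,\alpha}\lambda_X\big(3(\hat Xs_\alpha)s_\alpha X+2(\hat Xs_\alpha)^2\big).$$
By (3) and (4), $\sum_\alpha(\hat Xs_\alpha)s_\alpha=-\frac r4X$ for $X=L_{ab}$, and $\sum_\alpha(\hat Xs_\alpha)^2=-2V(\hat X^2)$ for all $X$. Hence
$$3H\equiv\tfrac34r(4-r)\Omega+4V\Big(\sum_X\lambda_X\hat X^2\Big).$$
Finally, $\sum_X\lambda_X\hat X^2=r\omega+4\sum_{a<b}\hat L_{ab}^2=r\omega-d(d+1)/2$. ∎

**Lemma 4.** *Let $Y_1,Y_3,\dots,Y_{d+1}\in U(\mathfrak g)$ transform as a vector under the $L_{1i}$ and $L_{ij}$. Then*
$$\Big[T_{11},\sum_jL_{1j}\circ Y_j\Big]\equiv2T_{11}\circ Y_1 .$$

*Proof.* Write $x_i=L_{1i}$, so that $[x_i,x_j]=-L_{ij}$. The left side is
$$2\sum_ix_i\circ(x_i\circ Y_1)-2\sum_{i\ne j}x_i\circ(Y_j\circ L_{ij}).$$
By (1),
$$x_i\circ(x_i\circ Y_1)=x_i^2\circ Y_1+\tfrac14Y_1,\qquad x_i\circ(Y_j\circ L_{ij})=(x_i\circ Y_j)\circ L_{ij}+\tfrac14Y_1 .$$
Since $L_{ij}\in\mathfrak k_0$, we have $(x_i\circ Y_j)\circ L_{ij}\equiv\frac12(x_i\circ Y_i-x_j\circ Y_j)$, and these terms sum to zero. What remains is $2(T_{11}+\tau)\circ Y_1+\frac12(m-m(m-1))Y_1=2T_{11}\circ Y_1$. ∎

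Lemma 2 gives (6), because there are no four distinct indices when $d\le2$. Lemma 3 with $r=d$ gives (7) for all four values of $d$. With $r=2$, $d=1$ it gives (8). The operator $\Pi$ is central because, modulo $U(\mathfrak g)\mathfrak c$, it is a multiple of the Pfaffian Casimir element of $\mathfrak{so}(4)$. This proves part (a).

### 6.2. Commutators in the cases $d=4$ and $d=8$

From now on we calculate in $\operatorname{Diff}(M_{\mathbb S})$. Relations (9) and (10) follow at once from (5) and the brackets of $\mathfrak{so}(d+1)$. The automorphisms $\exp(t\operatorname{ad}J)$ rotate the indices $\mu,\nu,\rho$; we call them rotations.

The three factors of $W_{abkl}L_{ab}L_{kl}$ commute, so this product is congruent to zero unless both $\{a,b\}$ and $\{k,l\}$ meet $\{1,2\}$. Therefore
$$\sum_{a,b,k,l}W_{abkl}L_{ab}L_{kl}\equiv-8W.$$
Thus $W$ has an $\mathfrak h$-invariant representative and commutes with $J$ and $T_{\mu\nu}$. Since $[J,V_i]=0$, rotations fix $Z$.

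*Relations (11).* The first is Lemma 4 with $Y_a=L_{2a}$. A quarter turn of it gives the second. Applying $\operatorname{ad}J$ to the first gives the third.

*Relation (12).* Lemma 4 with $Y_a=V_a$ gives $[T_{11},B_1]=2V_1\circ T_{11}$. Since $2B_1=[V_1,T_{11}]$ and $[V_1,T_{22}]=0$, we also have
$$[T_{22},B_1]=\tfrac12[V_1,[T_{22},T_{11}]]=2[V_1,J\circ T_{12}]=2V_2\circ T_{12}+2J\circ B_2 .$$
Contract (12) with $z_\mu z_\nu w_\rho$, where $z,w\in\mathbb R^2$. Rotations of these two cases prove the result for $w\parallel z$ and for $w\perp z$. Linearity in $w$ and polarization in $z$ give (12).

*Relation (13).* Since $C$ is central, $[Q,B_\mu]=-\frac12[J^2+T_{11}+T_{22},B_\mu]$. Substitute (9) and (12).

*Relations (14).* The first is (19), as $L_{ij}\in\mathfrak k_0$. Applying $\operatorname{ad}T_{22}$ to it gives $[V_1,B_2]=-qT_{12}$. Next, by (19),
$$[V_2,B_2]=\sum_iV_i^2+\sum_iL_{2i}\circ[V_2,V_i]=N-q(T_{22}+\tau)-\sum_i\sum_{k<l}W_{2ikl}L_{2i}L_{kl}.$$
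In the last sum only $k=1$ survives, and the sum equals $-W$. So $[V_2,B_2]=Z-qT_{22}$. A quarter turn gives the other two cases.

*Relation (15).* Apply $\operatorname{ad}T_{11}$ to $[V_1,B_2]=-qT_{12}$. By (10)–(12),
$$[B_1,B_2]=[V_1,\,V_1\circ T_{12}-J\circ B_1]-q(J\circ T_{11}).$$
The bracket on the right is $V_1\circ B_2-V_2\circ B_1-J\circ(Z-qT_{11})$, which gives (15).

### 6.3. The central elements

By section 5 and the relations already proved, the algebra is generated by $J,T_{\mu\nu},V_1,C$ and $\Delta$. Indeed, these yield in turn $Q,V_2,B_\mu,Z,N$ and $W$. So an element is central if it commutes with $J,T_{\mu\nu},V_1$ and $\Delta$. Put $U_a=[Q,V_a]$.

*The element $\Delta$.* For $d=8$ it is central by (7). Let $d=4$. Since $\Delta$ is $\mathfrak h$-invariant, only $V_1$ must be checked. Here $W_{abkl}=\sum_c\epsilon_{abklc}V_c$. The contribution of these terms of (19) to $\sum_bV_b\circ[V_1,V_b]$ is a multiple of $\sum\epsilon_{1bklc}(V_b\circ V_c)L_{kl}=0$. Hence, by (1) and (5),
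$$\Big[V_1,\sum_bV_b^2\Big]=-2\sum_b(q\circ L_{1b})\circ V_b=-2q\circ U_1-\tfrac12\sum_b[L_{1b},U_b]=\big[V_1,\,q^2+\tfrac d2q\big].$$
Thus $[V_1,\Delta]=0$.

*The element $\Gamma$.* Rotations fix $\Theta$. By (11) and (1),
$$[T_{11},\,T_{11}\circ T_{22}-T_{12}^2]=[J,[T_{11},T_{12}]]=-[T_{11},T_{22}].$$
So $\Theta$ commutes with $T_{11}$, and by rotation with every $T_{\mu\nu}$. Hence $\Gamma$ commutes with $J$ and $T_{\mu\nu}$, and again only $V_1$ remains. Up to an additive constant,
$$\Gamma-2\Delta=2Z+2(V_1^2+V_2^2-q^2)+(\Theta-q).\tag{20}$$
Apply the Jacobi identity to $Z=[V_2,B_2]+qT_{22}$:
$$\begin{aligned}[V_1,Z]&=-[qJ,B_2]-[V_2,qT_{12}]-U_1\circ T_{22}\\&=(T_{12}\circ V_1+T_{22}\circ V_2)\circ J-2q\circ B_1+U_2\circ T_{12}-U_1\circ T_{22}.\end{aligned}$$
Insert $U_1=B_1+J\circ V_2$ and $U_2=B_2-J\circ V_1$. By (1), the terms containing $J$ sum to $\frac14[V_1,[T_{12},J]]+\frac14[V_2,[T_{22},J]]=-B_1$. This proves the first line below. The other two follow from (1), (10) and (14).
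$$\begin{aligned}[V_1,Z]&=B_2\circ T_{12}-B_1\circ T_{22}-2q\circ B_1-B_1,\\ [V_1,V_2^2-q^2]&=-2(q\circ J)\circ V_2+2q\circ U_1=2q\circ B_1-\tfrac12U_1,\\ [V_1,\Theta-q]&=2B_1\circ T_{22}-2B_2\circ T_{12}+2B_1+U_1 .\end{aligned}$$
Taken with the coefficients in (20), they add up to zero. So $\Gamma$ is central, and (16) holds.

For the first nine generators $x$, the right sides of (16) are evaluated by (9)–(15). After that, the second line with $x=N$ gives $[N,W]$. All these commutators have the weights required in Lemma 1. Parts (b) and (c) are proved.

## 7. The algebras $\operatorname{Diff}(\mathbf H^n(\mathbb F)_{\mathbb S})$

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition of a simply connected compact space $M$. Its noncompact dual has the isometry algebra $\mathfrak k\oplus\sqrt{-1}\,\mathfrak p$ and the same isotropy representation. So the complexified Lie algebra and the action of $K_0$ on it are unchanged. By section 2 the two algebras of operators are isomorphic. This proves part (d) and completes the proof of Theorem 1. ∎

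To obtain real generators, note that $\mathfrak p=\operatorname{span}\{L_{1a}\}\oplus\{(\xi,0)\}$. For matrix groups this is visible from the blocks. For $\mathfrak f_4$ it holds, after replacing the base point by its antipode on the line if necessary, because the three eight-dimensional $\mathfrak{so}(8)$-summands are inequivalent.

Take $Q\pm V_1$ in place of $Q,V_1$, and $T_{\mu\mu}+\tau$ in place of $T_{\mu\mu}$. Then each generator is homogeneous in $\mathfrak p$, of some degree $\ell$. It is therefore $(\sqrt{-1})^{\ell}$ times a real operator on the dual space. These are the substitutions used in [9].

## Appendix A. Comparison of generators

The basis in [9] is $\Lambda=L_{12}$, $e_{2\lambda}=L_{1i}$, $f_{2\lambda}=L_{2i}$, $e_\lambda=(\xi,0)$, $f_\lambda=(0,-\xi)$. In the Cayley case our $u_i$ are the negatives of the imaginary units used there. For $d\ge2$ the generators of [9] begin with
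$$D_0=J,\qquad D_1=Q+V_1,\qquad D_2=Q-V_1,\qquad D_3=V_2 .$$
For $d=1$, $n\ge3$, the right sides are multiplied by $2,4,4,4$, and $\square=\pm4\Pi$. For $d=2$ the other generators are $D_4=L_{13}$, $D_5=L_{23}$ and $\square=V_3$. For $d=4,8$,
$$D_4=T_{11}+\tau,\quad D_5=T_{22}+\tau,\quad D_6=T_{12},\quad D_7=B_1,\quad D_8=B_2 .$$
For $d=4$ we have $D_9=N$, $D_{10}=W$ and $(\kappa,\tau)=(n(n-1),\frac34)$. For $d=8$ we have $(\kappa,\tau)=(10,\frac{35}4)$.

The sum that defines the last Cayley generator in [9] is
$$D_9'=\sum_\alpha E_1(s_\alpha)\circ E_2(P_1P_2s_\alpha),\qquad E_\mu(s)=\sum_iL_{\mu i}\circ P_is .$$
Write $E_1(s)=\sum_iL_{1i}(P_is)-\frac74P_1s$ and $E_2(s)=\sum_j(P_js)L_{2j}+\frac74P_2s$. Then (3) and (4) give
$$\sum_\alpha E_1(s_\alpha)E_2(P_1P_2s_\alpha)=-2W+4\sum_iL_{1i}JL_{2i}-7(D_4+D_5)+\tfrac{49}8Q .$$
Average this with its image under the antiautomorphism of $U(\mathfrak g)$ that equals $-1$ on $\mathfrak g$. Since $L_{1i}JL_{2i}-L_{2i}JL_{1i}=L_{1i}^2+L_{2i}^2-J^2$, the result is
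$$D_9'=-2W-14D_0^2-5(D_4+D_5)+\tfrac{49}{16}(D_1+D_2).$$
So $D_9'$ may replace $W$ as a generator.

Under these substitutions (9)–(15) become the corresponding entries of the tables in [9], provided that the Cayley table is read with $D_9=\frac12D_9'$. Thus the prefactor $\frac18$ in the definition of $D_9$ in the arXiv version of [9] should be $\frac1{16}$. The other commutators are given by (16), in general with a different arrangement of factors.

## Appendix B. The operator $D_0$ and Killing fields

**Theorem 2** ([9]; [6] for $\mathbf H^n(\mathbb R)$). *For a smooth vector field $v$ on $M$, define $f_v(x,\xi)=\langle v(x),\xi\rangle$ on $M_{\mathbb S}$. Then $D_0f_v=0$ if and only if $v$ is a Killing field.*

*Proof.* The operator $D_0$ comes from the element of $\mathfrak p$ that generates the transvections along the geodesic of the base vector. By invariance it is a nonzero constant multiple of the generator of the geodesic flow. The derivative of $f_v$ along this flow is $\langle\nabla_\xi v,\xi\rangle$. It vanishes for all $\xi$ exactly when $\nabla v$ is skew, which is Killing's equation. ∎
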